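# Involutions in a Weyl group and alternating sums of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig attached to each involution $w$ in a Weyl group an element $r_w$ of the coroot lattice and an element $b_w$ of that lattice modulo 2. He used them to lift $w$ to an element of the torus normalizer which is inverted by the Frobenius map. We obtain both $r_w$ and $b_w$ from a single vector, built from two alternating sums of positive roots. This gives a short proof of his theorems in full, with no tables and no computer calculation.

## Introduction

**0.1.** Fix a pinned connected reductive group $G$ over an algebraically closed field $\mathbf k$. We write $T$ for its maximal torus, $N$ for the normalizer of $T$, and $R\supset R^+$ for the roots and the positive roots. The Weyl group $W=N/T$ has simple reflections $S$ and length function $w\mapsto|w|$. Put $W_2=\{w\in W;\ w^2=1\}$. The simple root and coroot belonging to $s\in S$ are $\alpha_s$ and $\check\alpha_s$. The coroots span a lattice $L$ of cocharacters of $T$, and we view the roots as linear forms on $V=\mathbf R\otimes L$.

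Put $\epsilon=-1\in\mathbf k^*$. The element $y(\epsilon)\in T$ makes sense for $y\in L/2L$. The pinning gives Tits representatives $\dot w\in N$ of the elements $w\in W$ [T]. They satisfy $\dot s^2=\check\alpha_s(\epsilon)$ for $s\in S$, and $\dot w=\dot s_1\cdots\dot s_k$ for every reduced expression $w=s_1\cdots s_k$.

A subset $S'\subset S$ is a *halving* if it contains exactly one end of each edge of the Coxeter graph. A connected Coxeter graph is a tree, so it has two halvings, which are complementary.

Our aim is to give a new proof of the next three theorems. They are due to Lusztig and are numbered as in [L1]. In all statements $w$ runs through $W_2$ and $s$ through $S$.

**Theorem 0.2.** *Exactly one map $r:W_2\to L$ has the following three properties:*

(i) *$r_1=0$ and $r_s=\check\alpha_s$;*

(ii) *if $sw\ne ws$, then $r_{sws}=s(r_w)$;*

(iii) *if $sw=ws$, then $r_{sw}-r_w=\mathcal N\check\alpha_s$ for some integer $\mathcal N$.*

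*The integer $\mathcal N$ lies in $\{-1,0,1\}$, and it is nonzero when $G$ is simply laced. The map also satisfies:*

(iv) *if $sw=ws$ and $|sw|>|w|$, then $s(r_w)=r_w$;*

(v) *$w(r_w)=-r_w$.*

**Theorem 0.3.** *For each halving $S'$, exactly one map $b=b^{S'}:W_2\to L/2L$ has the following three properties:*

(i) *$b_1=0$, and $b_s$ is $\check\alpha_s$ or $0$ according as $s\in S'$ or $s\notin S'$;*

(ii) *if $sw\ne ws$, then $s(b_w)=b_{sws}+\check\alpha_s$;*

(iii) *if $sw=ws$, then $b_{sw}-b_w\in\{0,\check\alpha_s\}$.*

*The map also satisfies:*

(iv) *if $sw=ws$, then $s(b_w)=b_w+(\mathcal N+1)\check\alpha_s$, with $\mathcal N$ as in 0.2(iii);*

(v) *$b_w(\epsilon)\,w(b_w(\epsilon))=r_w(\epsilon)\dot w^2$; equivalently, $(\dot w\,b_w(\epsilon))^2=r_w(\epsilon)$.*

**0.4.** For $c\in\mathbf k^*$ put
$$n_{w,c,S'}=\dot w\,r_w(c)\,b^{S'}_w(\epsilon)\in N.$$
We consider two situations.

- $\mathbf k=\overline{F}_q$, $\phi(c)=c^q$, and $\phi:G\to G$ is the Frobenius map of a split $F_q$-structure.
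- $\mathbf k=\mathbf C$, $\phi(c)=\bar c$, and $\phi:G\to G$ is the conjugation of a split real structure.

In both, the structure is taken to be compatible with the pinning. Thus $\phi(\dot w)=\dot w$, and $\phi(y(c))=y(\phi(c))$ for $y\in L$.

**Theorem 0.5.** *In either situation of 0.4 we have $\phi(n_{w,c,S'})^{-1}=n_{w,-\phi(c),S'}$. In particular, if $\phi(c)=-c$, then $n=n_{w,c,S'}$ is a lift of $w$ with $\phi(n)=n^{-1}$.*

We shall deduce all three theorems from the following one.

**Theorem 0.6.** *For each halving $S'$, exactly one map $\lambda:W_2\to V$ has the following properties:*

(i) *$\langle\lambda_1,\alpha_s\rangle$ is $-1$ or $1$ according as $s\in S'$ or $s\notin S'$, and $\langle\lambda_s,\alpha_s\rangle=1$;*

(ii) *if $sw\ne ws$, then $\lambda_{sws}=s(\lambda_w)$;*

(iii) *if $sw=ws$, then $\lambda_{sw}\in\{\lambda_w,s(\lambda_w)\}$ and $\langle\lambda_w,\alpha_s\rangle\in\{-1,0,1\}$; the value $0$ does not occur when $R$ is simply laced.*

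The maps $r$ and $b$ are then
$$r_w=\lambda_w-w(\lambda_w),\qquad b_w=\lambda_w-\lambda_1\mod 2L.$$

In the essential case $R$ is irreducible and simply laced, and $-1\in W$. There $r_w$ is the sum of the positive coroots negated by $w$, with signs alternating according to their height in the root system which they form. Moreover $\lambda_w=(r_w\pm r_{-w})/2$, the sign depending only on $S'$. So $b$ is a linear expression in $r$, and it needs no separate construction.

**0.7.** In [L1], $r_w$ is defined by means of Kostant's cascade [K], and 0.2(iii) is checked separately in types $D_n,E_7,E_8$. The existence of $b$ rests on a formula in type $D_n$ and on a computer calculation in type $E_8$. Property 0.3(v) uses further calculations with reduced words.

Adrian [A] later gave a short construction of other lifts inverted by $\phi$ (see 3.6). It does not give Theorems 0.2 and 0.3 or the elements $n_{w,c,S'}$. Lusztig notes in [L3] that his application [L2] needs results of [L1] which [A] does not cover.

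Two ideas below are taken from [L1]: the uniqueness argument in 2.1, and the use of subdiagrams and diagram automorphisms in 2.4 and 2.5. That reduction is our only use of the classification of root systems. The alternation of signs in Lemma 1.3 was read off from tables in [L1, 1.2]. Panyushev [P] studies half the sum of the cascade coroots, and relates it to the inner involution whose $(-1)$-eigenspace contains a regular nilpotent element. Our signs give the grading of the roots for such an involution, and Lemma 1.2 was suggested by Cayley transforms for real groups (see [AC, §14]). No result of these papers is used in the proofs.

**0.8.** We recall some standard facts; see [H, Chapters 1–3].

(a) The reflection $s$ permutes $R^+-\{\alpha_s\}$. For $x\in W$ we have $|xs|<|x|$ if and only if $x(\alpha_s)<0$. For $w\in W_2$ we have $|sw|=|ws|$, and $sw=ws$ if and only if $w(\alpha_s)=\pm\alpha_s$. Hence, if $sw\neq ws$ and $|sw|<|w|$, then $sw(\alpha_s)<0$ and $|sws|<|w|$.

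(b) Each $x\in W$ is a product of reflections which fix every vector fixed by $x$. In particular, $w\in W_2$ is a product of reflections in roots of
$$R_w=\{\gamma\in R;\ w(\gamma)=-\gamma\}.$$

(c) Every connected simply laced Dynkin diagram is a full subdiagram of $E_8$ or of some $D_{2n}$, $n\geq2$. The Weyl groups of these contain $-1$.

## 1. The alternating sum attached to an involution

**1.1.** In this section $R$ is simply laced. We identify roots with coroots by the invariant inner product on $V$ for which $(\gamma,\gamma)=2$ for all roots $\gamma$. The reflection in $\gamma$ is written $s_\gamma$.

Let $\Phi$ be the intersection of $R$ with a subspace of $V$. It is a root system, with positive roots $\Phi^+=\Phi\cap R^+$. For $\gamma\in\Phi^+$ let $D_\Phi(\gamma)$ be the set of unordered pairs $\{\beta,\beta'\}\subset\Phi^+$ with $\beta+\beta'=\gamma$. Any such pair has $(\beta,\beta')=-1$ and $(\beta,\gamma)=(\beta',\gamma)=1$. We define
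$$a(\Phi)=\sum_{\gamma\in\Phi^+}(-1)^{\sharp D_\Phi(\gamma)}\gamma .$$
By transport of structure:

(a) *If $x\in W$ and $x(\Phi^+)\subset R^+$, then $a(x\Phi)=x(a(\Phi))$.*

For $\alpha\in\Phi$ put $\Phi_\alpha=\{\gamma\in\Phi;\ (\gamma,\alpha)=0\}$.

**Lemma 1.2.** *If $\alpha$ is a simple root of $\Phi$, then $a(\Phi)=a(\Phi_\alpha)+\nu(\alpha)\alpha$ for an integer $\nu(\alpha)$. In particular $(a(\Phi),\alpha)=2\nu(\alpha)$.*

*Proof.* The reflection $s_\alpha$ permutes $\Phi^+-\{\alpha\}$. Also, $\alpha$ can occur in a member of $D_\Phi(\gamma)$ only if $(\gamma,\alpha)=1$.

The roots of $\Phi^+-\{\alpha\}$ not orthogonal to $\alpha$ fall into pairs $\gamma,\gamma+\alpha$ with $(\gamma,\alpha)=-1$. For such a pair, $s_\alpha$ maps $D_\Phi(\gamma)$ bijectively onto $D_\Phi(\gamma+\alpha)-\{\{\alpha,\gamma\}\}$. Therefore

(a) $\quad\sharp D_\Phi(\gamma+\alpha)=\sharp D_\Phi(\gamma)+1$,

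and the pair contributes $\pm\alpha$ to $a(\Phi)$.

Now let $\gamma\in\Phi_\alpha^+$. Then $s_\alpha$ acts on $D_\Phi(\gamma)$. It cannot interchange the two roots of a pair $\{\beta,\beta'\}$, because $(\beta,s_\alpha\beta)=2-(\beta,\alpha)^2\ne-1$. So its fixed point set is $D_{\Phi_\alpha}(\gamma)$, which gives $\sharp D_\Phi(\gamma)\equiv\sharp D_{\Phi_\alpha}(\gamma)\bmod 2$. Hence $\gamma$ has the same sign in $a(\Phi)$ as in $a(\Phi_\alpha)$.

The only remaining term of $a(\Phi)$ is $\alpha$ itself. ∎

**Lemma 1.3.** *Let $\Phi=R_w$ with $w\in W_2$. The function $\nu$ on the simple roots of $\Phi$ takes only the values $\pm1$, and it takes opposite values at adjacent simple roots.*

*Proof.* Let $\alpha,\beta$ be adjacent simple roots of $\Phi$. Since $\beta\notin\Phi_\alpha$, the reflection $s_\beta$ maps $\Phi_\alpha^+$ onto $\Phi_{\alpha+\beta}^+$. Likewise $s_\alpha$ maps $\Phi_\beta^+$ onto $\Phi_{\alpha+\beta}^+$. By 1.1(a) and 1.2,
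$$s_\beta\bigl(a(\Phi)-\nu(\alpha)\alpha\bigr)=s_\alpha\bigl(a(\Phi)-\nu(\beta)\beta\bigr),$$
that is,
$$2\nu(\beta)\beta+\nu(\alpha)(\alpha+\beta)=2\nu(\alpha)\alpha+\nu(\beta)(\alpha+\beta).$$
Thus $\nu(\alpha)=-\nu(\beta)$.

It now suffices to find, in each irreducible component of $\Phi$, one simple root at which $\nu=\pm1$. We use induction on $\sharp\Phi$. In a component of rank 1 we have $\nu=1$. By 0.8(b), the Weyl group of each component contains $-1$, so no component is of type $A_2$. Any component of rank $>1$ therefore has two orthogonal simple roots $\beta,\gamma$. Then $\beta$ is a simple root of $\Phi_\gamma=R_{s_\gamma w}$, and $s_\gamma w\in W_2$. By 1.2 and the induction hypothesis,
$$2\nu(\beta)=(a(\Phi),\beta)=(a(\Phi_\gamma),\beta)=\pm2 .\qquad ∎$$

**1.4.** For $w\in W_2$ put $a_w=a(R_w)$. Clearly $a_1=0$, $a_s=\alpha_s$ and $w(a_w)=-a_w$. We show:

(a) *If $sw\ne ws$, then $a_{sws}=s(a_w)$.*

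(b) *If $sw=ws$, then $a_{sw}-a_w=\pm\alpha_s$. Moreover $(a_w,\alpha_s)$ is $\pm2$ if $w(\alpha_s)=-\alpha_s$, and is $0$ if $w(\alpha_s)=\alpha_s$.*

In (a) we have $\alpha_s\notin R_w$ and $sR_w=R_{sws}$, so 1.1(a) applies. In (b), exactly one of $w,sw$ negates $\alpha_s$, and by symmetry we may suppose that it is $w$. Then $\alpha_s$ is a simple root of $R_w$, and $R_{sw}=(R_w)_{\alpha_s}$. The assertions for $w$ and for $sw$ now follow from 1.2 and 1.3.

## 2. The vectors $\lambda_w$

We return to an arbitrary $R$.

**Lemma 2.1.** *Let $K$ be a commutative ring, and let $d:W_2\to K\otimes L$ vanish on $\{1\}\cup S$. Suppose that $d_{sws}=s(d_w)$ whenever $sw\ne ws$, and that $d_{sw}-d_w\in K\check\alpha_s$ whenever $sw=ws$. Then $d=0$.*

*Proof.* We use induction on $|w|$, and may suppose that $|w|\ge2$. If some $s$ with $w(\alpha_s)<0$ does not commute with $w$, then $d_w=s(d_{sws})=0$ by 0.8(a). Otherwise $d_w\in K\check\alpha_s$ for every $s$ with $w(\alpha_s)<0$, and it suffices to find two such $s$.

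Choose one, so that $w(\alpha_s)=-\alpha_s$. The element $v=sw\ne1$ fixes $\alpha_s$. Choose $t\in S$ with $v(\alpha_t)<0$. Then $t\ne s$ and $v(\alpha_t)\ne-\alpha_s$, so $w(\alpha_t)=s(v(\alpha_t))<0$. ∎

**2.2.** The lemma, applied to the difference of two solutions, gives the uniqueness in Theorems 0.2 and 0.3. It also gives the uniqueness in Theorem 0.6. Indeed, 0.6(i) determines $\lambda_1$, and it then determines $\lambda_s$, which lies in $\lambda_1+\mathbf R\check\alpha_s$ by 0.6(iii).

It remains to construct $\lambda$. Solutions for the irreducible components of $R$ add up to a solution for $R$. So in 2.3–2.5 we assume that $R$ is irreducible.

**2.3.** *Suppose that $R$ is simply laced and that $-1\in W$.* Then $w\mapsto-w$ preserves $W_2$, and $R_{-1}=R$. By 1.3, the numbers $(a_{-1},\alpha_s)/2$ are $\pm1$ and alternate along the Dynkin diagram. So there is a sign $\eta=\pm1$ such that $\eta(a_{-1},\alpha_s)/2=-1$ exactly for $s\in S'$. We define
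$$\lambda_w=\tfrac12\,(a_w+\eta\,a_{-w}).$$

Property 0.6(i) holds by the choice of $\eta$, and because $a_s=\alpha_s$ and $(a_{-s},\alpha_s)=0$. Property 0.6(ii) follows from 1.4(a), applied to $w$ and to $-w$.

Let $sw=ws$. Exactly one of $w,-w$ negates $\alpha_s$, so 1.4(b) gives $(\lambda_w,\alpha_s)=\pm1$. For the same reason $(\lambda_{sw},\alpha_s)=\pm1$. By 1.4(b) again, $\lambda_{sw}-\lambda_w$ is a multiple of $\alpha_s$. Hence $\lambda_{sw}$ is $\lambda_w$ or $s(\lambda_w)$. This proves 0.6(iii).

**2.4.** *Suppose that $R$ is simply laced.* By 0.8(c), its diagram is a full subdiagram of that of a root system $\tilde R$ as in 2.3. We mark objects belonging to $\tilde R$ with a tilde. Thus $S\subset\tilde S$, $W\subset\tilde W$ and $V\subset\tilde V$.

One of the two halvings of $\tilde S$ meets $S$ in $S'$. Let $\tilde\lambda$ be the corresponding map. The orthogonal projection $p:\tilde V\to V$ commutes with $W$ and preserves the inner product with each $\alpha_s$, $s\in S$. Hence $\lambda_w=p(\tilde\lambda_w)$ satisfies 0.6(i)–(iii).

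**2.5.** *Suppose that $R$ is not simply laced.* We use the standard description of $R$ by folding (see [C, Chapter 13]). There is an irreducible simply laced root system $\tilde R$, with a diagram automorphism $\iota$, which has the following properties.

- Each $\iota$-orbit $\mathcal O\subset\tilde S$ consists of at most three reflections, and these commute.
- We have $V=\tilde V^\iota$ and $W=\tilde W^\iota$, and $S$ consists of the products $\sigma=\prod_{s\in\mathcal O}s$.
- We have $\check\alpha_\sigma=\sum_{s\in\mathcal O}\check\alpha_s$, and $\alpha_\sigma$ is the restriction to $V$ of any $\alpha_s$ with $s\in\mathcal O$.

The union of the orbits belonging to $S'$ is an $\iota$-stable halving of $\tilde S$. Let $\lambda:\tilde W_2\to\tilde V$ be the corresponding map given by 2.4. By uniqueness it commutes with $\iota$, so it sends $W_2$ into $V$. We show that this restriction satisfies 0.6 for $R$. The condition on $\lambda_1$ is clear.

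Fix $w\in W_2$ and an orbit $\mathcal O=\{s_1,\dots,s_k\}$ with product $\sigma$. Since $\iota(w)=w$, either all the $s_i$ commute with $w$ or none does.

Assume that all do, so that $\sigma w=w\sigma$. Then $m=\langle\lambda_w,\alpha_\sigma\rangle$ is $\pm1$. Multiply $w$ by $s_1,\dots,s_k$ in turn, applying 0.6(iii) for $\tilde R$ each time. This gives
$$\lambda_{\sigma w}=\lambda_w-m\sum_{s\in\mathcal O'}\check\alpha_s\quad\text{for some }\mathcal O'\subset\mathcal O.$$
By $\iota$-invariance, $\mathcal O'$ is $\emptyset$ or $\mathcal O$. So $\lambda_{\sigma w}$ is $\lambda_w$ or $\sigma(\lambda_w)$, which proves (iii). For $w=1$, the steps after the first do not change the pairing with $\alpha_{s_1}$. Hence $\langle\lambda_\sigma,\alpha_\sigma\rangle=\langle\lambda_{s_1},\alpha_{s_1}\rangle=1$, which completes (i).

Assume that none does. Then $s_i$ does not commute with any conjugate of $w$ by a product of the other $s_j$. So $k$ applications of 0.6(ii) for $\tilde R$ give $\lambda_{\sigma w\sigma}=\sigma(\lambda_w)$, which proves (ii).

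It remains to prove (iii) when none of the $s_i$ commutes with $w$ but $\sigma$ does. The roots of $\tilde R$ negated by $\sigma$ are the $\pm\alpha_{s_i}$. So conjugation by $w$ is an involution of $\mathcal O$ without fixed points. Since $k\le 3$, we get $k=2$ and $ws_1=s_2w$. Then $\sigma w=s_1ws_1=s_2ws_2$, whence
$$\lambda_{\sigma w}=s_1(\lambda_w)=s_2(\lambda_w).$$
As $\check\alpha_{s_1}$ and $\check\alpha_{s_2}$ are linearly independent, this forces $\langle\lambda_w,\alpha_\sigma\rangle=0$ and $\lambda_{\sigma w}=\lambda_w$. Theorem 0.6 is proved. ∎

## 3. The elements $r_w$, $b_w$ and the lifts

**3.1.** Fix a halving $S'$, and let $\lambda$ be as in Theorem 0.6. Induction on $|w|$, using 0.8(a) and 0.6(ii),(iii), shows that $\lambda_w$ is in the $W$-orbit of $\lambda_1$. Since $\lambda_1$ pairs integrally with all roots, this orbit lies in $\lambda_1+L$. Therefore
$$r_w=\lambda_w-w(\lambda_w)\qquad\text{and}\qquad B_w=\lambda_w-\lambda_1$$
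belong to $L$. Let $b_w$ be the class of $B_w$ in $L/2L$.

**3.2. Proof of Theorem 0.2.** Uniqueness was shown in 2.2. Properties (i) and (ii) follow from 0.6(i),(ii), and (v) is clear from the definition. In (iv) we have $w(\alpha_s)=\alpha_s$, so (v) gives $\langle r_w,\alpha_s\rangle=0$, as required.

Property (iii) and the assertions on $\mathcal N$ follow from 0.6(iii) and the next statement.

(a) *If $sw=ws$, then $r_{sw}-r_w=\pm\langle\lambda_w,\alpha_s\rangle\check\alpha_s$.*

By 0.6(iii), $\langle\lambda_{sw},\alpha_s\rangle=\pm\langle\lambda_w,\alpha_s\rangle$. So (a) is symmetric in $w$ and $sw$, and we may suppose that $w$ fixes $\check\alpha_s$. Since $\lambda_{sw}-\lambda_w$ is a multiple of $\check\alpha_s$, we then have $r_w=(1-w)\lambda_{sw}$. Hence
$$r_{sw}-r_w=w(1-s)\lambda_{sw}=\langle\lambda_{sw},\alpha_s\rangle\check\alpha_s.\qquad ∎$$

The next lemma is well known for $\mu$ equal to half the sum of the positive coroots; see [AH].

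**Lemma 3.3.** *Let $\mu\in V$ be such that every $\langle\mu,\alpha_s\rangle$ is an odd integer. Then $\dot w^2=(\mu-w\mu)(\epsilon)$ for all $w\in W_2$.*

*Proof.* For a reduced expression $x=s_1\cdots s_k$ of any $x\in W$, we show by induction on $k$ that
$$\dot s_1\cdots\dot s_k\,\dot s_k\cdots\dot s_1=(\mu-x\mu)(\epsilon).$$
The case $k=0$ is trivial. For $k\geq1$ put $s=s_1$. By the induction hypothesis, the left side is
$$\dot s\,(\mu-sx\mu)(\epsilon)\,\dot s=(s\mu-x\mu+\check\alpha_s)(\epsilon),$$
and $s\mu+\check\alpha_s\in\mu+2L$. This proves the formula. For $x=w\in W_2$ the left side is $\dot w^2$. ∎

**3.4. Proof of Theorem 0.3.** Uniqueness was shown in 2.2. We have $B_1=0$. The vector $B_s$ is a multiple of $\check\alpha_s$, and its pairing with $\alpha_s$ is $2$ for $s\in S'$ and $0$ for $s\notin S'$. This gives (i).

If $sw\ne ws$, then 0.6(ii) gives
$$s(B_w)=B_{sws}+\langle\lambda_1,\alpha_s\rangle\check\alpha_s .$$
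Since $\langle\lambda_1,\alpha_s\rangle=\pm1$, this gives (ii).

If $sw=ws$, then $B_{sw}-B_w\in\mathbf Z\check\alpha_s$ by 0.6(iii), which gives (iii). Also
$$s(B_w)-B_w=\bigl(\langle\lambda_1,\alpha_s\rangle-\langle\lambda_w,\alpha_s\rangle\bigr)\check\alpha_s .$$
By 3.2(a) the coefficient is congruent to $\mathcal N+1$ modulo 2, which gives (iv).

Finally,
$$B_w-w(B_w)=r_w-(\lambda_1-w\lambda_1).$$
Evaluating at $\epsilon$ and using 3.3 with $\mu=\lambda_1$, we get the first form of (v). The second is equivalent to it, since $(\dot w\,b_w(\epsilon))^2=\dot w^2\,w(b_w(\epsilon))\,b_w(\epsilon)$ and $\dot w^4=1$. ∎

**3.5. Proof of Theorem 0.5.** Put $g=\dot w\,b_w(\epsilon)$, so that $n_{w,c,S'}=g\,r_w(c)$. We have $\phi(g)=g$, and $g^2=r_w(\epsilon)$ by 0.3(v). By 0.2(v), conjugation by $g$ inverts every $r_w(c)$. Writing $c'=\phi(c)$, we get
$$\phi(n_{w,c,S'})\,n_{w,-c',S'}=g\,r_w(c')\,g\,r_w(-c')=g^2\,r_w(c')^{-1}r_w(-c')=r_w(\epsilon)^2=1.\qquad ∎$$

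**3.6.** We end with two remarks.

(a) Suppose that $R$ is simply laced. By 1.4 and uniqueness, $r_w=a_w$. By 1.2(a) and induction, $\sharp D_{R_w}(\gamma)+1$ is the height $\operatorname{ht}_w(\gamma)$ of $\gamma$ in $R_w$. Thus
$$r_w=\sum_{\gamma\in R_w^+}(-1)^{\operatorname{ht}_w(\gamma)-1}\,\check\gamma .$$
If moreover $R$ is irreducible and $-1\in W$, then, with $\eta$ as in 2.3,
$$b_w=\tfrac12\bigl(r_w+\eta\,r_{-w}-\eta\,r_{-1}\bigr)\mod 2L .$$
In type $E_8$ this is a closed formula for the map which was found by computer in [L1].

(b) If one wants only some lift of $w$ inverted by $\phi$, Lemma 3.3 is enough. The calculation in 3.5 applies with $g=\dot w$ and with $\mu-w\mu$ in place of $r_w$. It shows that $\phi$ inverts $\dot w\,(\mu-w\mu)(c)$ whenever $\phi(c)=-c$. For $\mu$ equal to half the sum of the positive coroots, these are the lifts of [A].

## References

[A] M. Adrian, *Lifting involutions in a Weyl group to the normalizer of the torus*, arXiv:2107.06794.

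[AC] J. Adams and F. du Cloux, *Algorithms for representation theory of real reductive groups*, arXiv:0807.3093.

[AH] J. Adams and X. He, *Lifting of elements of Weyl groups*, J. Algebra 485 (2017), 142–165.

[C] R. W. Carter, *Simple groups of Lie type*, Wiley, 1972.

[H] J. E. Humphreys, *Reflection groups and Coxeter groups*, Cambridge University Press, 1990.

[K] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Mosc. Math. J. 12 (2012), 605–620.

[L1] G. Lusztig, *Lifting involutions in a Weyl group to the torus normalizer*, Represent. Theory 22 (2018), 27–44; arXiv:1709.08589.

[L2] G. Lusztig, *Hecke modules based on involutions in extended Weyl groups*, arXiv:1710.03670.

[L3] G. Lusztig, *Comments on my papers*, arXiv:1707.09368, comment on paper [249].

[P] D. I. Panyushev, *Combinatorial and geometric constructions associated with the Kostant cascade*, J. Lie Theory 33 (2023), 497–526.

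[T] J. Tits, *Normalisateurs de tores I. Groupes de Coxeter étendus*, J. Algebra 4 (1966), 96–116.
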